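\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sV}{\mathcal{V}}
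\newcommand{\sW}{\mathcal{W}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\mspec}{mSpec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Perv}{Perv}

\title[Transcendental characters and propagation]{Transcendental characters and propagation\\ on a complex affine torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{complex affine torus, perverse sheaf, cohomology jump loci, propagation property, generic vanishing, Mellin transformation}
\subjclass[2020]{32S60, 14F17, 55N25}

\begin{document}

\begin{abstract}
Liu, Maxim and Wang showed that the cohomology jump loci of a perverse sheaf on a complex affine torus, with coefficients in any field $\kk$, satisfy a list of properties called the propagation package. We give a short proof of their theorem. We prove the codimension bound first, by twisting with the generic point of a subvariety of the character space and using the fact that a matrix over $\kk$ has no eigenvalue transcendental over $\kk$. The rest of the package, and the $t$-exactness of the Mellin transformation, then follow from Artin vanishing and elementary local algebra.
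\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Cohomology jump loci record how the cohomology of a sheaf changes when the sheaf is twisted by rank-one local systems. For perverse sheaves on a complex affine torus they obey strong constraints, found by Liu--Maxim--Wang \cite{LMW18} on the basis of work of Gabber--Loeser \cite{GL}. These constraints restrict, for instance, the topology of very affine varieties. The purpose of this note is to derive them from one elementary vanishing statement about ordinary constructible sheaves.

\subsection{The propagation package}
Let $\kk$ be a field, let $T=(\bC^*)^N$, and put
$$\Gamma_T:=\kk[\pi_1(T)]=\kk[t_1^{\pm1},\dots,t_N^{\pm1}].$$
We write $\spec\Gamma_T$ for the set of all prime ideals and $\mspec\Gamma_T$ for the set of maximal ideals. A prime $\fp$ has a height $\hgt\fp$ and a residue field $\kappa(\fp)$, the fraction field of $\Gamma_T/\fp$. The character $\pi_1(T)\to\kappa(\fp)^*$ defines a rank-one local system $L_\fp$ of $\kappa(\fp)$-vector spaces on $T$.

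\begin{defn}
The \emph{cohomology jump loci} of $\sP\in\Perv(T,\kk)$ are the sets
$$\sV^j(T,\sP):=\{\fm\in\mspec\Gamma_T\mid H^j(T,\sP\otimes_\kk L_\fm)\neq0\}.$$
\end{defn}

The result to be proved is \cite[Theorem 1.2]{LMW18}. By convention, the empty set has dimension $-\infty$ and codimension $+\infty$.

\begin{theorem}\label{main}
Let $\kk$ be any field and $\sP\in\Perv(T,\kk)$. The sets $\sV^j=\sV^j(T,\sP)$ are Zariski closed and have the following properties.
\begin{enumerate}
\item[(i)] \emph{Propagation:} $\mspec\Gamma_T\supseteq\sV^0\supseteq\sV^{-1}\supseteq\cdots\supseteq\sV^{-N}$.
\item[(ii)] \emph{Codimension bound:} $\codim\sV^{-i}\geq i$ for all $i\geq0$.
\item[(iii)] Every irreducible component of $\sV^0$ of codimension $d$ is contained in $\sV^{-d}$, and is an irreducible component of it.
\item[(iv)] If $\codim\sV^0=d<\infty$, then $\sV^0=\sV^{-1}=\cdots=\sV^{-d}\neq\sV^{-d-1}$. If in addition $\codim\sV^{-k}>k$ for every $k>d$, then $\sV^0$ has pure dimension.
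\item[(v)] \emph{Generic vanishing:} for all $\fm$ in some non-empty Zariski open subset of $\mspec\Gamma_T$, one has $H^j(T,\sP\otimes_\kk L_\fm)=0$ for every $j\neq0$.
\item[(vi)] \emph{Signed Euler characteristic:} $\chi(T,\sP)\geq0$, with equality exactly when $\sV^0\neq\mspec\Gamma_T$.
\end{enumerate}
\end{theorem}

The original proof begins by showing that the Mellin transformation is $t$-exact. Following \cite[Theorem 3.4.1]{GL}, it reduces to algebraically closed coefficients and to simple perverse sheaves, and then analyzes the perverse cohomology of their direct images. The package is read off from the Buchsbaum--Eisenbud theory of finite free resolutions. We go in the opposite direction and start from the codimension bound, stated at all primes.

\begin{theorem}\label{amplitude}
For $\sP\in\Perv(T,\kk)$ and $\fp\in\spec\Gamma_T$,
$$H^j(T,\sP\otimes_\kk L_\fp)=0\qquad\text{unless}\quad-\hgt\fp\leq j\leq0.$$
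\end{theorem}

The upper bound is Artin's vanishing theorem. For the lower bound, observe that $N-\hgt\fp$ of the monodromies $t_1,\dots,t_N$ of $L_\fp$ are algebraically independent over $\kk$. Twisting by a transcendental monodromy kills $H^2_c$ of every constructible sheaf of $\kk$-vector spaces on $\bC^*$. So each of these $N-\hgt\fp$ coordinates improves the trivial vanishing range by one. This induction is Proposition \ref{key}. It involves no perverse sheaves, no nearby cycles and no choice of a general character.

\begin{rmk}
Pushing forward one coordinate at a time, after a twist that avoids the monodromy eigenvalues at the boundary, is an old idea. See Katz--Laumon \cite[\S6.5]{KL}, \cite[Corollary 2.3.2]{GL}, and, for complex tori and arbitrary fields, \cite[\S4]{LMW17}. The closest argument we know is that of Bah--Shuddhodan \cite[Theorem 1.2]{BS}, who prove a uniform point-counting form of (ii) over finite fields (see also \cite{FFK}). They bound the exceptional characters of one coordinate by means of nearby cycles, and carry those characters through the induction using perverse cohomology. Our contribution is to run the induction at a single prime $\fp$ while enlarging the coefficient field. Exceptional characters then never arise, and only the fiberwise $H^2_c$ has to be computed. Passing to a field of rational functions is itself familiar from the Mellin transform of $D$-modules \cite{LS}, and heights of non-closed points are used for codimension bounds on abelian varieties in \cite[\S3]{BSS}.
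\end{rmk}

\begin{rmk}
The algebra in Section \ref{alg} is classical, and is included with proofs. Lemma \ref{socle} is the computation behind the Auslander--Buchsbaum formula and the acyclicity lemma of Peskine--Szpiro \cite{PS}. For the link between codimension bounds and exactness of Fourier--Mellin transforms, compare \cite[Lemma 2.8]{BSS} and \cite{RS}. For propagation via local free resolutions, compare \cite[\S2]{DSY}. A second proof of $t$-exactness, through Sabbah's specialization functor, is given in \cite{LMW22}. It also covers coefficient rings and some non-abelian fundamental groups, which we do not treat.
\end{rmk}

\subsection{Summary}
Section \ref{alg} shows that a complex of free modules whose fibers vanish as in Theorem \ref{amplitude} satisfies the propagation package. Section \ref{top} proves Theorem \ref{amplitude}, constructs such a complex from $\sP$, and deduces Theorem \ref{main}.

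\section{Cohomology jump loci of a free complex}\label{alg}

Let $R$ be a regular noetherian domain and $C$ a bounded complex of finitely generated free $R$-modules. Set
$$\sW^j(C):=\{\fp\in\spec R\mid H^j(C\otimes_R\kappa(\fp))\neq0\}.$$
These sets are closed, because the rank of a matrix over $R$ is a lower semicontinuous function of $\fp$.

\begin{lemma}\label{socle}
Suppose that $H^j(C)=0$ for $j<a$. If $\fp$ is an associated prime of $H^a(C)$ of height $c$, then $\fp\in\sW^{a-c}(C)$.
\end{lemma}

\begin{proof}
The maximal ideal of $R_\fp$ is generated by a regular sequence $x_1,\dots,x_c$. Put $C_k=C\otimes_RR_\fp/(x_1,\dots,x_k)$. For $1\leq k\leq c$ there is an exact sequence of complexes
$$0\longrightarrow C_{k-1}\xrightarrow{\ x_k\ }C_{k-1}\longrightarrow C_k\longrightarrow0.$$
By induction on $k$, the long exact sequence shows that $H^j(C_k)=0$ for $j<a-k$, and that $H^{a-k}(C_k)$ is the kernel of $x_k$ on $H^{a-k+1}(C_{k-1})$. Since $C_c=C\otimes_R\kappa(\fp)$, we get
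$$H^{a-c}(C\otimes_R\kappa(\fp))\cong\{m\in H^a(C)_\fp\mid\fp m=0\}.$$
This is non-zero because $\fp$ is associated to $H^a(C)$.
\end{proof}

\begin{prop}\label{package}
Assume that, for every $\fp\in\spec R$,
\begin{equation}\label{star}
H^j(C\otimes_R\kappa(\fp))=0\qquad\text{unless}\quad-\hgt\fp\leq j\leq0.
\end{equation}
Then $H^j(C)=0$ for $j\neq0$. Moreover, statements \textup{(i)--(vi)} of Theorem \ref{main} hold with $\spec R$, $\sW^j(C)$, $H^j(C\otimes_R\kappa(\fp))$ and $\chi(C):=\sum_j(-1)^j\rank C^j$ in place of $\mspec\Gamma_T$, $\sV^j$, $H^j(T,\sP\otimes_\kk L_\fm)$ and $\chi(T,\sP)$.
\end{prop}

\begin{proof}
Write $\sW^j=\sW^j(C)$. Suppose that $C$ is not acyclic, and let $a\leq b$ be the lowest and highest degrees in which it has cohomology. For an associated prime $\fp$ of $H^a(C)$, Lemma \ref{socle} and \eqref{star} give $a-\hgt\fp\geq-\hgt\fp$, so $a\geq0$. For $\fq\in\Supp H^b(C)$, right exactness of the tensor product and Nakayama's lemma give
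$$H^b(C\otimes_R\kappa(\fq))=H^b(C)\otimes_R\kappa(\fq)\neq0,$$
so $b\leq0$. In all cases, then, $C$ is quasi-isomorphic to $M:=H^0(C)$. Hence
$$H^{-i}(C\otimes_R\kappa(\fp))=\Tor_i^R(M,\kappa(\fp)),\qquad\sW^0=\Supp M.$$

(i) The dimension of $\Tor_i^R(M,\kappa(\fp))$ is the rank of the $i$-th term of a minimal free resolution of $M_\fp$. If one term of such a resolution is zero, so are all later terms. Thus $\sW^{-i}\supseteq\sW^{-i-1}$ for every $i\geq0$.

(ii) By \eqref{star}, every prime in $\sW^{-i}$ has height at least $i$.

(iii) Let $V$ be a component of $\sW^0$ of codimension $d$. Its generic point $\fp$ has height $d$ and is minimal in $\Supp M$, so it is associated to $M$. Lemma \ref{socle} gives $\fp\in\sW^{-d}$. Therefore $V\subseteq\sW^{-d}\subseteq\sW^0$, and $V$ is a component of $\sW^{-d}$.

(iv) Every component of $\sW^0$ has some codimension $k\geq d$, and lies in $\sW^{-k}\subseteq\sW^{-d}$ by (iii) and (i). So $\sW^0=\cdots=\sW^{-d}$. This set differs from $\sW^{-d-1}$, which has codimension greater than $d$ by (ii). A component of codimension $k>d$ would force $\codim\sW^{-k}\leq k$, which proves the last assertion.

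(v) The complement of $\sW^{-1}$ is non-empty by (ii). On it, the cohomology vanishes in negative degrees by (i) and in positive degrees by \eqref{star}.

(vi) Let $\eta$ be the zero ideal. By \eqref{star}, $\chi(C)=\dim H^0(C\otimes_R\kappa(\eta))\geq0$. This number is zero exactly when $\eta\notin\sW^0$, that is, when the closed set $\sW^0$ is not all of $\spec R$.
\end{proof}

\section{Twisted cohomology on a complex affine torus}\label{top}

Constructible sheaves are taken with respect to algebraic stratifications and have finite-dimensional stalks. Supports are Zariski closed by definition, and $\bD$ denotes Verdier duality. We use the following textbook facts, which hold over any coefficient field; see \cite[Chapters 2--5]{Di} or \cite[Chapters 1--3]{Ach}.

\begin{enumerate}
\item[(a)] Let $p\colon X\to Y$ be a morphism of complex varieties and $\sG$ a constructible sheaf on $X$. Then $R^qp_!\sG$ is constructible, its stalk at $y$ is $H^q_c(p^{-1}(y),\sG)$, and $R^qp_!(\sG\otimes p^*L)\cong R^qp_!\sG\otimes L$ for any local system $L$ on $Y$. Also, $H^i_c(X,\sG)=0$ for $i>2\dim\Supp\sG$.
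\item[(b)] For a bounded constructible complex $\sP$ on $X$, the space $H^j(X,\sP)$ is dual to $H^{-j}_c(X,\bD\sP)$. The functor $\bD$ commutes with extension of the coefficient field, and $\bD(\sP\otimes L)\cong\bD\sP\otimes L^\vee$ for a local system $L$ of finite rank. For a local system on a smooth connected curve, $H^2_c$ is the space of coinvariants of the monodromy.
\item[(c)] The complex $\sP$ is perverse if and only if $\sH^{-d}(\sP)$ and $\sH^{-d}(\bD\sP)$ have supports of dimension at most $d$, for all $d\in\bZ$. If $\sP$ is perverse and $X$ is affine, then $H^j(X,\sP)=0$ for $j>0$ (Artin's vanishing theorem).
\end{enumerate}

\subsection{Transcendental characters and the codimension bound}
For a field $\bE$ and $\lambda\in(\bE^*)^N$, let $L_\lambda$ be the rank-one $\bE$-local system on $T$ with monodromy $\lambda_k$ around the $k$-th coordinate loop.

\begin{prop}\label{key}
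Let $\kk\subseteq\bE$ be fields, let $\lambda\in(\bE^*)^N$, and put
$$c=N-\trdeg_\kk\kk(\lambda_1,\dots,\lambda_N).$$
If $\sF$ is a constructible sheaf of $\kk$-vector spaces on $T$ with $\dim\Supp\sF\leq d$, then
$$H^i_c(T,\sF\otimes_\kk L_\lambda)=0\qquad\text{for }i>d+c.$$
\end{prop}

\begin{proof}
We use induction on $N$, for all fields at once. Let $Z=\Supp\sF$. If every $\lambda_k$ is algebraic over $\kk$, which includes the case $N=0$, then $c=N$. The claim follows from (a), since $2\dim Z\leq d+N$.

Otherwise, reorder the coordinates so that $t:=\lambda_N$ is transcendental over $\kk$. Let $p\colon T\to T'=(\bC^*)^{N-1}$ forget the last coordinate. Let $L_t$ be the rank-one $\kk(t)$-local system on $T$ with monodromies $(1,\dots,1,t)$, and put
$$\sG^q:=R^qp_!(\sF\otimes_\kk L_t).$$
These are constructible sheaves of $\kk(t)$-vector spaces on $T'$. We claim that
\begin{equation}\label{supports}
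\dim\Supp\sG^q\leq d-q\qquad\text{for all }q\geq0.
\end{equation}
The stalk $\sG^q_y$ is $H^q_c$ of $\sF\otimes_\kk L_t$ on the fiber $p^{-1}(y)=\bC^*$, so it vanishes for $q>2$. Three cases remain.

For $q=0$, the stalk vanishes unless $y\in p(Z)$, and $\dim p(Z)\leq d$.

For $q=1$, the stalk vanishes when $Z\cap p^{-1}(y)$ is finite. So $\sG^1$ is supported on the closed set $Y=\{y\mid p^{-1}(y)\subseteq Z\}$. As $Y\times\bC^*\subseteq Z$, we have $\dim Y\leq d-1$.

For $q=2$, remove finitely many points from the fiber so that $\sF$ becomes a local system on it. This does not change $H^2_c$, so by (b) the stalk is the space of coinvariants of the monodromy. A small loop around $0\in\bC$ acts as $tA$, where $A$ is the monodromy of $\sF$ along that loop, a matrix with entries in $\kk$. Now $\det(1-tA)$ is a polynomial in $t$ over $\kk$ with constant term $1$, hence is non-zero. So $1-tA$ is invertible and the coinvariants vanish. Thus $\sG^2=0$, and \eqref{supports} is proved.

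Put $\lambda'=(\lambda_1,\dots,\lambda_{N-1})$. Then $\sF\otimes_\kk L_\lambda=(\sF\otimes_\kk L_t)\otimes_{\kk(t)}p^*L_{\lambda'}$, so by (a) the Leray spectral sequence reads
$$E_2^{r,q}=H^r_c\big(T',\sG^q\otimes_{\kk(t)}L_{\lambda'}\big)\ \Longrightarrow\ H^{r+q}_c(T,\sF\otimes_\kk L_\lambda).$$
Replacing $(\kk,\lambda)$ by $(\kk(t),\lambda')$ lowers both $N$ and the transcendence degree by one, so it leaves $c$ unchanged. By \eqref{supports} and induction, $E_2^{r,q}=0$ for $r>d-q+c$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amplitude}]
By (b) and (c), $\sP\otimes_\kk L_\fp$ is a perverse sheaf over $\kappa(\fp)$. Artin's theorem gives the vanishing for $j>0$.

Let $c=\hgt\fp$, and let $\lambda_k$ be the image of $t_k^{-1}$ in $\kappa(\fp)$. Then $L_\fp^\vee=L_\lambda$, and $\kk(\lambda_1,\dots,\lambda_N)=\kappa(\fp)$ has transcendence degree $\dim\Gamma_T/\fp=N-c$ over $\kk$. By (c) and Proposition \ref{key},
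$$H^r_c\big(T,\sH^{-d}(\bD\sP)\otimes_\kk L_\lambda\big)=0\qquad\text{whenever }r-d>c.$$
The hypercohomology spectral sequence gives $H^i_c(T,\bD\sP\otimes_\kk L_\lambda)=0$ for $i>c$. By (b), this space is dual to $H^{-i}(T,\sP\otimes_\kk L_\fp)$.
\end{proof}

\subsection{The Mellin transformation and the propagation package}
Let $\sL$ be the local system of free rank-one $\Gamma_T$-modules on $T$ with monodromies $t_1,\dots,t_N$, so that $\sL\otimes_{\Gamma_T}\kappa(\fp)=L_\fp$. The \emph{Mellin transform} \cite{GL} of a bounded constructible complex $\sP$ is
$$\sM_*(\sP):=R\Gamma(T,\sP\otimes_\kk\sL).$$
We need the usual finiteness and base change statement, which does not involve perversity.

\begin{lemma}\label{model}
$\sM_*(\sP)$ is represented by a bounded complex $C$ of finitely generated free $\Gamma_T$-modules, and $H^j(C\otimes_{\Gamma_T}\kappa(\fp))\cong H^j(T,\sP\otimes_\kk L_\fp)$ for all $j$ and $\fp$.
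\end{lemma}

\begin{proof}
Call an open set $U\subseteq T$ \emph{good} if $R\Gamma(U,\sP\otimes_\kk\sL)$ is represented by a bounded complex of finitely generated free modules, and the natural map
$$R\Gamma(U,\sP\otimes_\kk\sL)\otimes^L_{\Gamma_T}\kappa(\fp)\longrightarrow R\Gamma(U,\sP\otimes_\kk L_\fp)$$
is an isomorphism for every $\fp$. If $U$, $U'$ and $U\cap U'$ are good, then so is $U\cup U'$. This follows from the Mayer--Vietoris triangle, since a morphism between bounded free complexes is represented by a chain map.

By the semi-algebraic triangulation theorem \cite[Theorem 9.2.1]{BCR}, $(\mathbb{CP}^1)^N$ has a finite triangulation in which $T$ and the strata of $\sP$ are unions of open simplices. The open stars $U_\sigma$ of the open simplices $\sigma\subseteq T$ form a finite open cover of $T$, and the intersection of two of them is empty or is another one.

A sheaf that is constant on each open simplex has no higher cohomology on $U_\sigma$, and its sections over $U_\sigma$ are its stalk at any $x\in\sigma$ \cite[Proposition 8.1.4]{KS}. Hence $R\Gamma(U_\sigma,\sP\otimes_\kk\sL)\cong\sP_x\otimes_\kk\Gamma_T$ and $R\Gamma(U_\sigma,\sP\otimes_\kk L_\fp)\cong\sP_x\otimes_\kk\kappa(\fp)$, compatibly. So each $U_\sigma$ is good. By induction on the number of stars, any union of them is good, and in particular so is $T$.
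\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $C$ as in Lemma \ref{model}. By Theorem \ref{amplitude} it satisfies \eqref{star}, so Proposition \ref{package} applies with $R=\Gamma_T$. The locus $\sV^j(T,\sP)$ is the set of closed points of $\sW^j(C)$. Since $\Gamma_T$ is a finitely generated algebra over a field, taking closed points is a bijection from the closed subsets of $\spec\Gamma_T$ to those of $\mspec\Gamma_T$, and it respects inclusions, irreducible components and codimension. Finally, Lemma \ref{model} at $\fp=(t_1-1,\dots,t_N-1)$ gives $\chi(C)=\chi(T,\sP)$. All six statements follow.
\end{proof}

The first assertion of Proposition \ref{package}, for the same complex $C$, recovers the $t$-exactness theorem \cite[Theorem 3.2]{LMW18}, on which the construction of abelian duality spaces in that paper is based.

\begin{cor}
For any field $\kk$ and any $\sP\in\Perv(T,\kk)$, the complex $\sM_*(\sP)$ has cohomology only in degree zero. \qed
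\end{cor}

\end{document}
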